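\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\partial}

\begin{document}

\title{Lagrangian concordance without isotopy extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chantraine's theorem that Legendrian isotopic knots, in any cooriented contact manifold, are Lagrangian concordant. The concordance is written directly in terms of the isotopy and the Reeb flow, following an idea of Ekholm and of Ekholm, Honda and K\'alm\'an. The proof uses no ambient contact isotopy, neighbourhood theorem or concatenation.
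\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a $3$--manifold without boundary, not necessarily compact, and let $\al$ be a contact form on it, so that $\al\wedge d\al$ vanishes nowhere. An embedding $\gamma\colon S^1\to Y$ with $\gamma^*\al=0$ is a \emph{Legendrian knot}. A \emph{Legendrian isotopy} from $\gamma^-$ to $\gamma^+$ is a smooth map $I\colon S^1\times[0,1]\to Y$ whose slices $I(\cdot,t)$ are Legendrian knots, the first being $\gamma^-$ and the last $\gamma^+$.

The \emph{symplectisation} of $Y$ is $\R\times Y$ with the form $d(e^v\al)$, where $v$ is the first coordinate. Chantraine used it in \cite{Cha} to compare Legendrian knots.

\begin{defn}\label{conc}
A \emph{Lagrangian concordance} from $\gamma^-$ to $\gamma^+$ is a Lagrangian embedding $L\colon\R\times S^1\to\R\times Y$ such that, for some $T>0$,
\begin{itemize}
\item $L(u,s)=(u,\gamma^-(s))$ when $u<-T$,
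\item $L(u,s)=(u,\gamma^+(s))$ when $u>T$.
\end{itemize}
\end{defn}

Our subject is the theorem which makes concordance a relation between Legendrian isotopy classes.

\begin{Thm}[{\cite[Theorem 1.2]{Cha}}]\label{main}
If there is a Legendrian isotopy from $\gamma^-$ to $\gamma^+$, then there is a Lagrangian concordance from $\gamma^-$ to $\gamma^+$.
\end{Thm}

The proof, in Section \ref{proof}, uses two textbook facts: the Reeb flow preserves $\al$, and embeddings of the circle form an open set. We run the isotopy slowly and push each point along the Reeb flow, for a time equal to the value of $\al$ on its velocity.

The idea of this push is not ours. It is used by Ekholm, Honda and K\'alm\'an \cite{EHK} in $\R^3$ and by Sabloff and Traynor \cite{ST} in jet spaces, and in those manifolds our argument is no simpler than theirs. The simplification concerns the theorem in its full generality. The proofs known to us for arbitrary $Y$ either extend the isotopy to an ambient contact isotopy \cite{Cha,Ek}, or treat positive and negative isotopies first and then concatenate \cite{EG,CCD}. We remove these steps and put nothing in their place. Section \ref{earlier} makes the comparison in detail, and Section \ref{remarks} records some properties of the resulting cylinder.

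\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item The coordinates on $S^1=\R/2\pi\Z$ and on $[0,1]$ are $s$ and $t$, and those on the cylinder $\R\times S^1$ are $(u,s)$.
\item The Reeb field $R$ is defined by $\al(R)=1$ and $d\al(R,\cdot)=0$.
\item Its flow is $\Phi(z,y)=\phi_z(y)$. This is a smooth map, defined on an open neighbourhood of $\{0\}\times Y$ in $\R\times Y$. We do not assume it to be complete.
\end{itemize}

\subsection{The Reeb flow}
Cartan's formula gives $\mathcal L_R\al=0$, so $\phi_z^*\al=\al$. Moreover $\al(\del_z\Phi)=\al(R)=1$. Together these say that
\begin{equation}\label{reeb}
\Phi^*\al=dz+\al .
\end{equation}

\subsection{Legendrian knots}\label{knots}
For a Legendrian isotopy $I$ put $h=\al(\del_tI)$, a function on $S^1\times[0,1]$. Since $\al(\del_sI)=0$, we have
\begin{equation}\label{iso}
I^*\al=h\,dt .
\end{equation}
The one result we quote is that \emph{the embeddings of a compact manifold into a manifold form an open subset of the space of $C^1$ maps, with the $C^1$ topology} \cite[Chapter 2, Theorem 1.4]{Hi}.

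\section{From Legendrian isotopy to Lagrangian concordance}

\subsection{Proof of Theorem \ref{main}}\label{proof}

The graph of an isotopy pulls $e^v\al$ back to a form $e^ug\,du$, which is one of the two terms of $d(e^ug)$. The Reeb flow will supply the other.

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be the isotopy and $h=\al(\del_tI)$. For $t\in[0,1]$ and $a\in\R$ consider the loop
\[
c_{t,a}(s)=\phi_{a\,h(s,t)}\bigl(I(s,t)\bigr).
\]
The pairs $(t,a)$ for which $c_{t,a}$ is defined and is an embedding form an open set, by Section \ref{knots}. This set contains $[0,1]\times\{0\}$, hence $[0,1]\times[-\delta,\delta]$ for some $\delta>0$. Fix $T>1/(2\delta)$ and a smooth function $\tau\colon\R\to[0,1]$ with $|\tau'|\le\delta$, equal to $0$ for $u\le -T$ and to $1$ for $u\ge T$. Define
\begin{equation}\label{formula}
L(u,s)=\bigl(u,\;c_{\tau(u),\tau'(u)}(s)\bigr).
\end{equation}

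For $\pm u>T$ we have $\tau'=0$, so $L(u,s)=(u,\gamma^\pm(s))$. The map $L$ preserves the first coordinate and embeds every circle $\{u\}\times S^1$. It is therefore a proper injective immersion, and so an embedding.

Finally, put $J(u,s)=I(s,\tau(u))$ and $g(u,s)=\tau'(u)\,h(s,\tau(u))$. The second component of $L$ is $\Phi(g,J)$, and $J^*\al=g\,du$ by \eqref{iso}. Hence \eqref{reeb} gives
\begin{equation}\label{exact}
L^*(e^v\al)=e^u(dg+g\,du)=d(e^ug).
\end{equation}
This form is closed, so $L$ is Lagrangian.
\end{proof}

\subsection{Relation to earlier constructions}\label{earlier}

\begin{Rem}
The proof in \cite{Cha}, which Golovko \cite{Go} carries over to $\R^{2n+1}$, starts from the Legendrian isotopy extension theorem \cite[Theorem 2.6.2]{Ge}. It lifts the resulting contact isotopy to the symplectisation, shows that the lift is Hamiltonian, cuts off the Hamiltonian and applies the new flow to the cylinder over $\gamma^-$. One must then check that this flow exists on a non-compact manifold and has the right behaviour at both ends. None of these steps occurs above.
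\end{Rem}

\begin{Rem}
Eliashberg and Gromov \cite[Lemma 4.2.5]{EG} have a different construction, for which we rely on the account of Chantraine, Colin and Dimitroglou Rizell \cite[Section 3]{CCD}. It first treats isotopies for which $h$ has a fixed sign. A general isotopy is replaced by a succession of these, and the resulting cylinders are concatenated. In \eqref{formula} the sign of $h$ plays no role.
\end{Rem}

\begin{Rem}
The closest work is the following. In a jet space the Reeb flow is a translation in the $z$ coordinate, and \eqref{formula} becomes the perturbed trace of \cite[Section 6.1]{EHK} and \cite[Section 3]{ST}. Ekholm \cite[Appendix A]{Ek} treats an arbitrary contact manifold. He applies the extension theorem, rescales the ambient contact Hamiltonian in a preliminary lemma, and then writes down an exact Lagrangian embedding. As we recall it, his embedding is also a Reeb correction of the trace, so we make no claim to the cylinder itself. What the proof above shows is that the ambient isotopy and its Hamiltonian can be dispensed with: \eqref{iso} is all the Lagrangian condition needs, and embeddedness can be checked one circle at a time.
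\end{Rem}

\section{Properties and Remarks}\label{remarks}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Length of the concordance}
A \emph{Reeb chord of length} $z>0$ of a knot $K$ is a point $y\in K$ with $\phi_z(y)\in K$. Chords give an explicit value for $\delta$, as they do for jet spaces in \cite[Lemma 3.2]{ST}.

\begin{Prop}
Assume that the Reeb flow is complete. Let $\ell,m>0$ be such that no knot $I(\cdot,t)$ has a Reeb chord of length less than $\ell$, and $|h(s,t)-h(s',t)|\le m$ for all $s,s',t$. Then any $T>m/(2\ell)$ can be used in Definition \ref{conc}.
\end{Prop}

\begin{proof}
Choose $\delta$ with $1/(2T)<\delta<\ell/m$. It suffices to show that $c_{t,a}$ is an embedding for $|a|\le\delta$. Its velocity is $d\phi_{ah}(\del_sI)+a\,(\del_sh)\,R$. The first term is a nonzero vector of $\ker\al$ and $R$ is transverse to $\ker\al$, so $c_{t,a}$ is an immersion. If $c_{t,a}(s)=c_{t,a}(s')$, then $I(s',t)=\phi_z(I(s,t))$ with $z=a\,(h(s,t)-h(s',t))$. Since $|z|\le\delta m<\ell$, we get $z=0$ and thus $s=s'$.
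\end{proof}

\subsection{Concluding remarks}
The dimension of $Y$ was never used, and the circle entered only through its compactness. The proof therefore applies unchanged to closed Legendrian submanifolds, connected or not, of any cooriented contact manifold. By \eqref{exact} the concordance is exact, with a primitive $e^ug$ that vanishes on both ends. This is the form of exactness required for links.

For a smooth family of isotopies indexed by a compact manifold, the same openness argument gives one $\delta$ for all members. With a common $\tau$, formula \eqref{formula} then yields a smooth family of concordances.

\end{document}
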